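\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\conv}{conv}

\title{The hierarchy of glued plates and the optimal support problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemenant and Pakzad obtained the biharmonic energy as the $\Gamma$-limit of a nonlinearly elastic plate of thickness $h$, glued along the $h$-neighborhood of a closed set $K$, for energies of order $h^\beta$ with $\beta>4$. We identify the $\Gamma$-limit for every $\beta>2$, on any Lipschitz domain, when $K$ has finitely many components, and also for $\beta=2$ if none of them is a point. For $\beta\ge4$ every closed set is allowed. This exponent is sharp: for each $2<\beta<4$ there is a closed set of positive capacity for which no $\Gamma$-limit exists. The main step is to approximate linearized isometries by exact ones which fix $K$, in any topology. As an application, we derive the two-dimensional optimal support problem from the three-dimensional one.
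\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $\Omega\subset\R^2$ is a bounded connected Lipschitz open set, possibly with holes, $K$ is a nonempty closed subset of $\overline\Omega$, and $K_r:=\{x\in\Omega:\dist(x,K)<r\}$. As in \cite{LP}, we consider
\[
H^1_{0,K}:=\{v\in H^1(\Omega): v=0\text{ q.e. on }K\},\quad
H^2_{0,K}:=\{v\in H^2(\Omega): v=0\text{ on }K,\ \nabla v\in H^1_{0,K}\},
\]
where ``q.e.'' refers to the capacity $\Capa=\Capa_{1,2}$. A plate $\Omega^h=\Omega\times(0,h)$, whose lower face is glued along $K_r$, is described by
\[
E^h(y):=\frac1h\int_{\Omega^h}W(\nabla y),\qquad
\A^h_K(r):=\{y\in H^1(\Omega^h;\R^3): y(x,0)=(x,0)\text{ for }x\in K_r\}.
\]
The model of Lemenant and Pakzad \cite{LP} is $\A^h_K:=\A^h_K(h)$. The assumptions on $W$ and the associated quadratic form $Q_2$ are recalled in Section \ref{s:model}. For $W=\frac12\dist^2(\cdot,SO(3))$ one has $Q_2(G)=|\sym G|^2$.

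Given $\beta\ge2$, put $t=t_h:=h^{\beta/2-1}$ and $s_h:=\max\{t^2,ht\}$, so that $h^\beta=h^2t^2$. The rescaled vertical and horizontal displacements $u_h,w_h$ of a deformation $y^h$ are defined by
\begin{equation}\label{disp}
Y_h(x):=\fint_0^h y^h(x,x_3)\,dx_3-\frac h2e_3=\big(x+s_hw_h(x),\ t\,u_h(x)\big).
\end{equation}
The expected limits are the functionals of Friesecke, James and M\"uller \cite{FJM1,FJM2}, restricted to the following classes $X^\beta_K$ of pairs $(u,w)$ and extended by $+\infty$ elsewhere.
\begin{itemize}
\item If $\beta\ge4$, then $X^\beta_K=H^2_{0,K}\times H^1_{0,K}$ and
\[
I^\beta_K=\int_\Omega\frac12Q_2(e_\beta)+\frac1{24}Q_2(\nabla^2u),\qquad
e_\beta=\begin{cases}\sym\nabla w&\text{if }\beta>4,\\ \sym\nabla w+\frac12\nabla u\otimes\nabla u&\text{if }\beta=4.\end{cases}
\]
\item If $2<\beta<4$, then $I^\beta_K=\frac1{24}\int_\Omega Q_2(\nabla^2u)$, and $X^\beta_K$ is defined by
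\begin{equation}\label{lin}
u\in H^2_{0,K},\quad w\in H^1(\Omega;\R^2),\quad \sym\nabla w+\tfrac12\nabla u\otimes\nabla u=0,\quad w=0\text{ on }K.
\end{equation}
Such a $w$ is continuous on $\overline\Omega$, see \eqref{d2w}.
\item If $\beta=2$, then $X^2_K$ consists of the pairs with components in $H^2_{0,K}$ for which $Y=(x+w,u)$ is an isometric immersion, and $I^2_K=\frac1{24}\int_\Omega Q_2(\II)$, where $\II$ is the second fundamental form of $Y$.
\end{itemize}

\begin{theorem}[$\Gamma$-convergence]\label{main}
Let $\beta\ge2$.
\begin{enumerate}
\item If $y^h\in\A^h_K$ and $(u_h,w_h)\to(u,w)$ in $L^2$, then $\liminf h^{-\beta}E^h(y^h)\ge I^\beta_K(u,w)$. If $\Capa K>0$, every sequence in $\A^h_K$ with $E^h(y^h)\le Ch^\beta$ has such a convergent subsequence.
\item Assume one of the following:
\begin{enumerate}
\item $\beta\ge4$;
\item $2<\beta<4$ and $K$ has finitely many connected components;
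\item $\beta=2$ and $K$ has finitely many connected components, none of which is a point;
\item $\Omega$ is convex and $\Capa K>0$.
\end{enumerate}
Then for each $(u,w)\in X^\beta_K$ there are $y^h\in\A^h_K$ with $(u_h,w_h)\to(u,w)$ in $H^1$ and $h^{-\beta}E^h(y^h)\to I^\beta_K(u,w)$.
\end{enumerate}
\end{theorem}

A vertical load is a continuous perturbation, so minimizing out $w$ in the case $\beta>4$, $\Capa K>0$ gives \cite[Theorem 1.1]{LP}. Compactness and lower bounds for $\beta>2$ and $\Capa K>0$ are also given in \cite[Theorems 2.10 and 2.13]{LP}, except that the condition $w\in H^1_{0,K}$ for $\beta\ge4$ is left open in general (see \cite[Remark 2.15]{LP}). We settle this point in Section \ref{s:comp}. For clamping on a part of the lateral boundary we refer to \cite{FJM1} when $\beta=2$ and to \cite{LM} when $\beta=4$. Small supports in linear elasticity are studied in \cite{BCN}.

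Below the exponent $4$, some hypothesis on $K$ is needed.

\begin{theorem}\label{counter}
For each $2<\beta<4$ there are a polygon $\Omega$ and a compact set $K\subset\Omega$, the union of a disk and a countable set, such that $h^{-\beta}E^h$, restricted to $\A^h_K$, has no $\Gamma$-limit with respect to the $L^2$ convergence of $(u_h,w_h)$.
\end{theorem}

The hardest part of Theorem \ref{main} is case (b). It rests on the following matching property, in which $\id(x)=(x,0)$.

\begin{theorem}\label{match}
Let $K$ have finitely many components, let $(u,w)$ satisfy \eqref{lin}, and let $\delta(t)>0$ tend to $0$ with $t$. For small $t>0$ there are isometric immersions $Y_t=(x+t^2w_t,tu_t)\in H^2(\Omega;\R^3)$ such that
\[
Y_t=\id\text{ on }K,\qquad t^{-1}(Y_t-\id)\to ue_3\text{ in }H^2,\qquad w_t\to w\text{ in }H^1 .
\]
Moreover, for each $x\in K$, $Y_t$ agrees on $\Omega\cap B(x,\delta(t))$ with a rigid motion, which is the identity unless $x$ is isolated in $K$.
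\end{theorem}

For a free, simply connected plate and a Lipschitz $u$, exact isometries are constructed in \cite{FJM2}, and simple connectedness is assumed in \cite[Theorem 2]{FJM2} in the lower part of the range $2<\beta<4$. Subtracting constants from $(u,w)$ and taking for $K$ one point, we see from Theorem \ref{main} that this assumption is unnecessary.

The difficulty is that each hole, and each additional component of $K$, imposes nonlinear closing conditions. We cut $\Omega$ along finitely many rulings of $u$, chosen so that all remaining conditions hold automatically, and we close the cuts by altering the surface in thin strips. Modifying developable strips in order to meet end conditions is an idea of Hornung \cite{H}, who used it to approximate a given isometry by smooth ones. Here it has to work uniformly as the surface becomes flat, and we achieve this through a nilpotent approximation of the group of rigid motions, as is customary in sub-Riemannian geometry.

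Finally, we let the support vary. For $f\in L^2(\Omega)$, the rescaled compliance under the body force $h^{\beta/2+1}fe_3$, and its two-dimensional counterpart, are
\[
\mathcal C_h(K):=\sup_{y^h\in\A^h_K}\Big(\int_\Omega fu_h-h^{-\beta}E^h(y^h)\Big),\qquad
\mathcal C(K):=\sup_{(u,w)\in X^\beta_K}\Big(\int_\Omega fu-I^\beta_K(u,w)\Big).
\]
By a \emph{continuum} we mean a compact connected set with more than one point.

\begin{theorem}\label{support}
Let $\beta>2$, and let $\mathcal K$ be a family of continua in $\overline\Omega$ which is compact for the Hausdorff distance and contains a set of finite length. Then
\[
\inf_{\mathcal K}\,(\mathcal C_h+\mathcal H^1)\longrightarrow\min_{\mathcal K}\,(\mathcal C+\mathcal H^1),
\]
and all Hausdorff limit points of asymptotic minimizers on the left are minimizers on the right.
\end{theorem}

For $\beta>4$ and $W=\frac12\dist^2(\cdot,SO(3))$, the limit is the biharmonic optimal support problem of \cite{LP}, up to a constant factor in the compliance. We do not treat $\beta<2$, nor point supports in general when $\beta=2$.

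\section{Derivation of the glued plate models from 3d nonlinear elasticity}

\subsection{The 3d model and the limiting classes}\label{s:model}

We assume that $W:\R^{3\times3}\to[0,\infty)$ is Borel, of class $C^2$ near $SO(3)$, and satisfies $W(\Id)=0$, $W(RF)=W(F)$ for $R\in SO(3)$, and $W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. Set
\[
Q_3(F):=D^2W(\Id)(F,F),\qquad Q_2(G):=\min_{d\in\R^3}Q_3(G+d\otimes e_3),
\]
where $2\times2$ matrices are completed by zeros. Both forms depend only on the symmetric part, and the optimal $d$ is linear in $G$. We write $\widehat F$ for the first two columns of $F\in\R^{3\times3}$, $F_{\tan}$ for its upper left $2\times2$ block, and $\|\cdot\|$ for the norm of $L^2(\Omega)$.

By Hedberg's theorem \cite[Theorem 9.1.3]{AH}, in the form of \cite[Lemma A.1]{LP}, $H^k_{0,K}$ is the closure in $H^k(\Omega)$ of the functions of $C^\infty(\overline\Omega)$ vanishing near $K$, and Sobolev extensions of its elements satisfy the same conditions on $K$. If $\Capa K>0$, this space contains no nonzero constant or infinitesimal rigid motion. The usual compactness argument then gives
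\begin{equation}\label{PK}
\|v\|_{H^1}\le C\|\nabla v\|,\qquad \|w\|_{H^1}\le C\|\sym\nabla w\|\qquad\text{for }v,w\in H^1_{0,K}.
\end{equation}
Differentiating the constraint in \eqref{lin} yields the well-known identities (see \cite{FJM2})
\begin{equation}\label{d2w}
\partial_{jk}w_i=-\partial_iu\,\partial_{jk}u,\qquad\det\nabla^2u=0 .
\end{equation}
In particular $w\in W^{2,p}(\Omega)$ for all $p<2$.

\subsection{A rigidity estimate on the glued region}

We use \cite[Theorem 6 and Remark 5]{FJM2}: for $y\in H^1(\Omega^h;\R^3)$ and $E=E^h(y)$, there are $R:\Omega\to SO(3)$ and $F\in H^1(\Omega;\R^{3\times3})$ with
\begin{equation}\label{rig}
\fint_0^h\|\nabla y-R\|^2dx_3+\|R-F\|^2+h^2\|\nabla F\|^2\le CE,
\end{equation}
and one can take $F=R$ if $E/h^2$ is small enough. From now on $\kappa>0$ is fixed and $h$ is small.

\begin{lemma}\label{glue}
If $y\in\A^h_K(\kappa h)$ and $Y$ is its average \eqref{disp}, then
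\[
\|F-\Id\|_{L^2(K_{\kappa h})}+h^{-1}\|Y-\id\|_{L^2(K_{\kappa h})}\le C\sqrt E .
\]
\end{lemma}

\begin{proof}
Let $v:=Y-\id-\frac h2(F-\Id)e_3$. On $K_{\kappa h}$ the gluing condition gives $v=\fint_0^h(h-x_3)(\partial_3y-Fe_3)\,dx_3$. Hence, by \eqref{rig},
\[
\|v\|_{L^2(K_{\kappa h})}\le Ch\sqrt E,\qquad \nabla v=\widehat F-\widehat{\Id}+G\quad\text{with }\|G\|\le C\sqrt E .
\]
For $x\in K$, the set $\Omega\cap B(x,\kappa h)$ contains a disk $B$ of radius $ch$. Test the last identity with a bump function on $B$, and apply the Poincar\'e inequality to $F$. This gives
\[
\|\widehat F-\widehat\Id\|_{L^2(\Omega\cap B(x,2\kappa h))}\le C\big(h^{-1}\|v\|_{L^2(B)}+\|G\|_{L^2(B)}+h\|\nabla F\|_{L^2(\Omega\cap B(x,Ch))}\big).
\]
We square and sum over a maximal $\kappa h$-separated subset of $K$. The third column of $R$ is the cross product of the other two, so $|R-\Id|\le C|\widehat R-\widehat\Id|$, and the bound on $F-\Id$ follows from \eqref{rig}. The bound on $Y-\id$ then follows from that on $v$.
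\end{proof}

\subsection{Compactness and $\Gamma$-$\liminf$ estimates}\label{s:comp}

The next statement contains Theorem \ref{main}(1).

\begin{theorem}\label{lower}
Let $\beta\ge2$, $y^h\in\A^h_K(\kappa h)$ and $E^h(y^h)\le Ch^\beta$. Assume either that $\Capa K>0$ or that $(u_h,w_h)$ is bounded in $L^2$. Then $(u_h,w_h)$ is bounded in $H^1$. Along any subsequence converging weakly to a pair $(u,w)$, we have $(u,w)\in X^\beta_K$ and $\liminf h^{-\beta}E^h(y^h)\ge I^\beta_K(u,w)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Two criteria for vanishing on $K$.} Let $0\le\psi_h\le1$ vanish on $K_{\kappa h/2}$ and equal $1$ outside $K_{\kappa h}$, with $|\nabla\psi_h|\le C/h$. If $v_h\in H^1(\Omega)$ and $\|v_h\|_{L^2(K_{\kappa h})}\le Ch$, then
\begin{equation}\label{cut}
\psi_hv_h\in H^1_{0,K},\qquad\|\psi_hv_h-v_h\|\le Ch,\qquad\|\nabla(\psi_hv_h)-\psi_h\nabla v_h\|\le C .
\end{equation}
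Thus any weak $H^1$ limit $v$ of $v_h$ belongs to $H^1_{0,K}$. Suppose in addition that, for some $\gamma>0$,
\begin{equation}\label{point}
\|v_h\|_{L^2(K_{\kappa h})}\le Ch^{1+\gamma},\qquad\nabla v_h=O_{L^4}(1)+O_{L^2}(h^\gamma).
\end{equation}
Then $v\in W^{1,4}(\Omega)$ vanishes at \emph{every} $x\in K$. Indeed, the mean $m_r$ of $v_h$ over $\Omega\cap B(x,r)$ satisfies $|m_{\kappa h}|\le Ch^\gamma$. By the Poincar\'e inequality, $|m_{r'}-m_r|\le C(\sqrt r+h^\gamma)$ for $r\le r'\le2r$. Therefore $|m_r|\le C(\sqrt r+h^\gamma|\log h|)$ for $r\ge\kappa h$, and we let $h\to0$ and then $r\to0$.

\emph{Step 2. The displacement of order $t$.} Let $A_h:=(F-\Id)/t$ and $Z_h:=(Y_h-\id)/t$. By \eqref{rig} and Lemma \ref{glue},
\begin{equation}\label{AZ}
\|\nabla A_h\|+\frac1h\|\nabla Z_h-\widehat A_h\|+\frac1h\|A_h\|_{L^2(K_{\kappa h})}+\frac1{h^2}\|Z_h\|_{L^2(K_{\kappa h})}\le C\big(h^{-\beta}E^h(y^h)\big)^{1/2}.
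\end{equation}
If $\Capa K>0$, we apply \eqref{PK} to $\psi_hA_h$ and then to $\psi_hZ_h$. Whatever the size of the energy, we get
\begin{equation}\label{coer}
\|A_h\|_{H^1}+\|Z_h\|_{H^1}\le C\big(h^{-\beta}E^h(y^h)\big)^{1/2}.
\end{equation}
If instead $(u_h,w_h)$ is bounded in $L^2$, then so is $Z_h$. Testing $\nabla Z_h$ with a fixed bump function bounds a weighted mean of $\widehat A_h$, hence $\|\widehat A_h\|$, and hence $\|A_h\|$ as in Lemma \ref{glue}. In both cases a subsequence of $(A_h,Z_h)$ converges weakly in $H^1$ to some $(A,Z)$ with $\nabla Z=\widehat A$. Step 1 gives $A\in H^1_{0,K}$ and $Z=0$ on $K$, so $Z\in H^2_{0,K}$.

If $\beta=2$, then $Z=(w,u)$. By \cite[Theorems 4.1 and 6.1]{FJM1}, the limit $\id+Z$ of a sequence with energy $O(h^2)$ is an isometric immersion, and $\liminf h^{-2}E^h(y^h)\ge\frac1{24}\int Q_2(\II)$. This settles the case $\beta=2$.

\emph{Step 3. The horizontal displacement for $\beta>2$.} We may take $F=R$, so that $\sym A_h=-\frac t2A_h^TA_h$. Then
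\begin{equation}\label{symw}
\sym\nabla w_h=-\frac{t^2}{2s_h}(A_h^TA_h)_{\tan}+O_{L^2}\Big(\frac{ht}{s_h}\Big),\qquad \|w_h\|_{L^2(K_{\kappa h})}\le Ch\,\frac{ht}{s_h}\le Ch .
\end{equation}
The first term on the right is bounded in $L^4$. If $\Capa K>0$, then \eqref{cut} and \eqref{PK} bound $w_h$ in $L^2$. In either case Korn's inequality bounds $w_h$ in $H^1$, and Step 1 gives $w\in H^1_{0,K}$. Since $s_h/t\to0$, we have $Z=ue_3$, and so $(A^TA)_{\tan}=\nabla u\otimes\nabla u$.

If $\beta<4$, then $ht/s_h=h^\gamma$ with $\gamma=2-\beta/2>0$, and \eqref{symw} gives the constraint in \eqref{lin}. By Korn's inequality with mixed growth \cite[Theorem 2.1]{CDM}, a decomposition of $\sym\nabla w_h$ into an $L^4$ and an $L^2$ part yields one of $\nabla w_h$, with comparable norms, up to a constant matrix. This matrix is bounded because $\nabla w_h$ is bounded in $L^2$. Thus $w_h$ satisfies \eqref{point}, and $w=0$ on $K$.

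\emph{Step 4. The energy.} This step does not involve $K$. Rescale $(R^T\nabla y^h-\Id)/(ht)$ to $\Omega\times(0,1)$, and let $G$ be a weak $L^2$ limit. By \cite[Lemma 2 and Corollary 2]{FJM2}, the bounds above imply
\[
\liminf h^{-\beta}E^h(y^h)\ge\frac12\int_{\Omega\times(0,1)}Q_2(G_{\tan}),\qquad G_{\tan}=G_0(x)-(x_3-\tfrac12)\nabla^2u,
\]
with $\sym G_0=e_\beta$ if $\beta\ge4$. It remains to integrate in $x_3$.
\end{proof}

\subsection{Recovery sequences}

We prove a slightly stronger form of Theorem \ref{main}(2), taking Theorem \ref{match} for granted until Section \ref{s:match}.

\begin{theorem}\label{upper}
The conclusion of Theorem \ref{main}(2) holds with $y^h\in\A^h_K(2h)$. If $\beta>2$ and $K$ is a continuum, it holds with $y^h\in\A^h_K(r_h)$ for any prescribed $r_h\to0$.
\end{theorem}

For $\beta<4$ we first reduce the question to one about surfaces. We write $z:=x_3-h/2$.

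\begin{lemma}\label{thick}
Let $2\le\beta<4$, $(u,w)\in X^\beta_K$ and $h\le r_h\to0$. Set $Z=ue_3$ if $\beta>2$ and $Z=(w,u)$ if $\beta=2$. Suppose that $\Psi_h=\id+tZ_h$ satisfies
\[
Z_h\to Z\text{ in }H^2,\qquad Z_h=0\text{ on }K_{2r_h},\qquad\|\nabla\Psi_h^T\nabla\Psi_h-\Id\|=o(ht).
\]
Then there are $y^h\in\A^h_K(r_h)$ with $\|Y_h-\Psi_h\|_{H^1}=o(ht)$ and $h^{-\beta}E^h(y^h)\to I^\beta_K(u,w)$.
\end{lemma}

\begin{proof}
A partition of unity and mollifiers supported in interior cones give linear operators $S_\rho:H^2(\Omega)\to C^\infty(\overline\Omega)$ which converge strongly to the identity in $H^2$ and satisfy
\[
\|S_\rho v-v\|_{H^1}\le C\rho\|v\|_{H^2},\qquad |S_\rho v(x)|+|\nabla^2S_\rho v(x)|\le C\rho^{-1}\|v\|_{H^2(\Omega\cap B(x,\rho))}.
\]
Since $Z_h$ converges in $H^2$, we have $\sup_x\|Z_h\|_{H^2(\Omega\cap B(x,h))}\to0$. If $\eps_h\to0$ slowly enough, the map $\Psi:=\id+tS_{\eps_hh}Z_h$ therefore equals $\id$ on $K_{r_h}$ and satisfies
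\[
\|\Psi-\Psi_h\|_{H^1}=o(ht),\qquad h\|\nabla^2\Psi\|_\infty\to0,\qquad t^{-1}\nabla^2\Psi\to\nabla^2Z\text{ in }L^2 .
\]
The distance from $\nabla\Psi$ to the linear isometries has $L^2$ norm $o(ht)$ and Lipschitz constant $o(1/h)$, so it tends to $0$ uniformly. Hence the unit normal $\nu$ of $\Psi$ is defined, $|\nabla\nu|\le C|\nabla^2\Psi|$, and $P:=(\nabla\Psi\,|\,\nu)$ converges boundedly in measure to a rotation field $P_0$. Moreover $t^{-1}\nabla\Psi^T\nabla\nu\to-M$ in $L^2$, where $M=\nabla^2u$ if $\beta>2$ and $M=\II$ if $\beta=2$.

For $d\in C_c^\infty(\Omega\setminus K;\R^3)$ let $y^h:=\Psi+\frac h2e_3+z\nu+\frac t2z^2d$. For small $h$ this is the identity on $K_{r_h}\times(0,h)$, and $\nabla y^h=P+z(\nabla\nu\,|\,td)+O(h^2t)$. Thus $(\nabla y^h)^T\nabla y^h\to\Id$ uniformly, and
\[
\frac{(\nabla y^h)^T\nabla y^h-\Id}{2ht}-\frac zh\sym\big(-M+(P_0^Td)\otimes e_3\big)\longrightarrow0
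\]
in mean square over $\Omega^h$. Frame invariance and Taylor expansion give
\[
h^{-\beta}E^h(y^h)\to\frac1{24}\int_\Omega Q_3\big(-M+(P_0^Td)\otimes e_3\big).
\]
As $M=0$ a.e. on $K$, the optimal field is an $L^2$ limit of admissible fields $d$. A diagonal argument concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
\emph{Case (a).} The functional is continuous on $H^2\times H^1$, so we may assume that $u,w$ are smooth and vanish near $K$. Following \cite{FJM2}, set
\[
y^h:=(x,x_3)+\big(ht\,w-tz\nabla u,\ tu\big)+ht\,z\,d_0+\tfrac t2z^2d_1 .
\]
Up to a uniformly small error, $((\nabla y^h)^T\nabla y^h-\Id)/(2ht)$ equals
\[
e_\beta-\tfrac zh\nabla^2u+\sym\big((d_0+\tfrac zhd_1)\otimes e_3\big)+\tfrac t{2h}|\nabla u|^2e_3\otimes e_3,
\]
where $t/h=1$ if $\beta=4$ and $t/h\to0$ otherwise. The fields $d_0,d_1$ which realize the minimum defining $Q_2$ are smooth and vanish near $K$. With this choice the energies converge, and $y^h$ is the identity above a fixed neighborhood of $K$.

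\emph{Case (b).} Let $r_h=2h$, or any sequence with $h\le r_h\to0$ if $K$ is a continuum. Apply Theorem \ref{match} with $\delta=\max\{2r_h,|\log h|^{-1/4}\}$. We only have to modify $Y_t$ near each isolated point $p$ of $K$. On $\Omega\cap B(p,\delta)$ we have $Y_t-\id=L(x-p)$ for a $3\times2$ matrix $L$. Since $u_t,w_t$ are bounded in $H^1$, the third row of $L$ is $O(t/\delta)$ and the first two are $O(t^2/\delta)$.

Put $\lambda:=h/\sqrt t$. Both $\lambda$ and $h/\lambda$ are positive powers of $h$. Choose a logarithmic cut-off $\zeta$, equal to $0$ on $B(p,4h)$ and to $1$ outside $B(p,\lambda)$, with $|\nabla^j\zeta|\le C|x-p|^{-j}/|\log h|$ for $j=1,2$. Let $\Psi_h:=\id+\zeta L(x-p)$ on $\Omega\cap B(p,\delta)$, and $\Psi_h:=Y_t$ away from the isolated points. Then
\[
t^{-2}\|\Psi_h-Y_t\|_{H^2}^2\le\frac C{\delta^2|\log h|}\to0,\qquad\|\nabla\Psi_h^T\nabla\Psi_h-\Id\|\le C\frac{t^2}{\delta^2}\lambda=o(ht),
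\]
and $w_t$ is changed by $O(\lambda/\delta)$ in $H^1$. Since $ht\le s_h$, Lemma \ref{thick} gives the result.

\emph{Case (c).} Let $Z=(w,u)$ and $Z_h:=\zeta_hZ$, where $\zeta_h=0$ on $K_{4h}$, $\zeta_h=1$ outside $K_{8h}$, and $|\nabla^j\zeta_h|\le Ch^{-j}$. By Lemma \ref{circles}(ii), $Z_h\to Z$ in $H^2$ and $\|\nabla Z_h-\nabla Z\|=o(h)$. Also $\nabla Z_h$ is uniformly bounded, because $Z$ is Lipschitz and vanishes on $K$. So Lemma \ref{thick} applies.

\emph{Case (d).} We may assume $\beta<4$. By Lemma \ref{hull}, $X^\beta_K=X^\beta_{\conv K}$. A recovery sequence for the continuum $\conv K$ is also one for $K$.
\end{proof}

\subsection{A support without $\Gamma$-limit}

The example is in the spirit of \cite{CM}. A sequence of collinear points will act as a hinge at some values of $h$ and as a clamped segment at others.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Omega:=\big((-1,4)\times(-3,2)\big)\setminus\big([2,3]\times[-3,1]\big)$, let $B$ be the closed disk of center $(\frac72,-2)$ and radius $\frac14$, and let $S:=[0,1]\times\{0\}$. Choose a smooth $U$ with $U(r)=0$ for $r\le-1$, $U(r)=r$ for $r\ge1$, and $\int_{-1}^1U'^2=1$. This is possible because, under the first two conditions, the integral takes every value above $\frac12$. Define
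\[
(u^*,w^*):=\begin{cases}\big(U(x_2),\ -\frac12e_2\int_{-1}^{x_2}U'^2\big)&\text{if }x_1>3,\ x_2<1,\\
\big(x_2,\ -\frac12x_2e_2\big)&\text{elsewhere in }\Omega,\end{cases}
\]
and $m:=\frac1{24}\int Q_2(\nabla^2u^*)$. This pair belongs to $X^\beta_{B\cup F}$ for every finite $F\subset S$, but not to $X^\beta_{B\cup S}$. The set $\{I^\beta_{B\cup S}\le m+1\}$ is compact in $L^2$, so its distance to $(u^*,w^*)$ exceeds some $\eps_0>0$.

Start from $F_1:=\{0,e_1\}$ and $h_0'=1$, and suppose that a finite set $F_n\subset S$ has been chosen. By Theorem \ref{upper} there are $h_n<\min\{1/n,h_{n-1}'\}$ and $y_n\in\A^{h_n}_{B\cup F_n}(2h_n)$ with rescaled energy at most $m+1/n$ and displacements within $1/n$ of $(u^*,w^*)$.

Let $S_n:=[0,h_n]\times\{0\}$ and $K^n:=B\cup\{e_1\}\cup S_n$. By Lemma \ref{hull}, $X^\beta_{K^n}=X^\beta_{B\cup S}$. Hence Theorem \ref{lower}, with $\kappa=\frac12$, provides $h_n'<h_n$ such that every element of $\A^{h'_n}_{K^n}(h_n'/2)$ with displacements within $\eps_0$ of $(u^*,w^*)$ has rescaled energy larger than $m+1$. Let $F_{n+1}$ be the union of $F_n$ and a finite $(h_n'/2)$-net of $S_n$.

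The set $K:=B\cup\bigcup_nF_n$ is compact. Since $K\subset B\cup F_n\cup S_n$, we have $y_n\in\A^{h_n}_K$. So the lower $\Gamma$-limit at $(u^*,w^*)$ is at most $m$. Since $\A^{h_n'}_K\subset\A^{h'_n}_{K^n}(h_n'/2)$, the upper $\Gamma$-limit is at least $m+1$.
\end{proof}

\section{From linearized to exact isometries}\label{s:match}

In this section $K$ has finitely many components and $(u,w)$ satisfies \eqref{lin}. We begin with the convergence criterion that we shall use.

\begin{lemma}\label{conv}
Let $O\subset\Omega$ be a Lipschitz domain, and let $Y_t=(x+t^2w_t,tu_t)\in H^2(O;\R^3)$ be isometric immersions. Assume that $\II_t/t\to\nabla^2u$ in $L^2(O)$ and $(u_t,w_t)\to(u,w)$ in measure as $t\to0$. Then $(Y_t-\id)/t\to ue_3$ in $H^2(O)$, and $w_t\to w$ in $H^1(O)$ and uniformly.
\end{lemma}

\begin{proof}
We have $\nabla^2Y_t=\nu\otimes\II_t$, so $u_t$ is bounded in $H^2$. Since $(\nabla Y_t\,|\,\nu)$ is a rotation, $|(\nu_1,\nu_2)|=t|\nabla u_t|$. Thus $|\nabla^2w_t|=|\nabla u_t|\,|\II_t/t|$ is bounded in $L^{3/2}$, and the claims on $w_t$ follow by compact embedding. Finally $\nu\to e_3$ in measure, so $\nabla^2Y_t/t\to e_3\otimes\nabla^2u$ in $L^2$.
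\end{proof}

\subsection{Frames}

Let $\mathfrak p$ be the space of affine functions on $\R^2$, and $\mathfrak k$ the space of infinitesimal rigid motions of $\R^2$. We identify $\lambda\in\mathfrak p$ and $V\in\mathfrak k$ with the vector fields
\[
(\xi,\xi_3)\mapsto(-\xi_3\nabla\lambda,\lambda(\xi)),\qquad(\xi,\xi_3)\mapsto(V(\xi),0)
\]
on $\R^3$. Then $\mathfrak p\oplus\mathfrak k$ is the Lie algebra of the group $SE(3)$ of rigid motions, and we regard both as sets of $4\times4$ matrices. The commutator of $\lambda,\lambda'\in\mathfrak p$ is $[\lambda,\lambda']=\lambda\nabla\lambda'-\lambda'\nabla\lambda\in\mathfrak k$, and it identifies $\bigwedge^2\mathfrak p$ with $\mathfrak k$.

Put $\exp_t(a,V):=\exp(ta+t^2V)$, and let $\log_t$ be its inverse near the identity. As $t\to0$ we have, locally uniformly,
\begin{gather}
\exp_t(a,V)(x,0)=\big(x+t^2(V(x)-\tfrac12a(x)\nabla a),\ t\,a(x)\big)+O(t^3),\label{act}\\
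\log_t\big(\exp_t(a,V)\exp_t(a',V')\big)\to(a,V)*(a',V'):=\big(a+a',V+V'+\tfrac12[a,a']\big).\label{bch}
\end{gather}
For $c\in L^1(\R;\mathfrak p)$ define
\[
\Hol(c):=\Big(\int c,\ \frac12\iint_{\sigma'<\sigma}[c(\sigma'),c(\sigma)]\,d\sigma'd\sigma\Big).
\]
Expanding the solution of $g'=t\,g\,c$, $g(-\infty)=\Id$, to second order in $t$, we get
\begin{equation}\label{hol}
\log_tg(+\infty)\to\Hol(c)\quad\text{as $t\to0$, uniformly on bounded subsets of }L^1 .
\end{equation}
A linear automorphism $\Lambda$ of $\mathfrak p$ also acts on $\mathfrak k=\bigwedge^2\mathfrak p$, and $\Hol(\Lambda c)=\Lambda\Hol(c)$.

The \emph{linearized frame} of $(u,w)$ at $x$ is $\bg(x):=(a_x,V_x)$, where
\[
a_x(\xi):=u(x)+\nabla u(x)\cdot(\xi-x),\qquad V_x(\xi):=w(x)+\nabla w(x)(\xi-x)+\tfrac12a_x(\xi)\nabla u(x).
\]
The constraint in \eqref{lin} says that $V_x\in\mathfrak k$. Differentiating in $x$ and using \eqref{d2w}, we find
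\begin{equation}\label{dV}
(\partial_ja)(\xi)=\nabla\partial_ju(x)\cdot(\xi-x),\qquad\partial_jV=\tfrac12[a,\partial_ja].
\end{equation}
Since $\det\nabla^2u=0$, the following holds by \cite{P}; see \cite[Theorem 2]{JP} and \cite[Section 2.1]{DP}. The function $u$ is in $C^1(\Omega)$. Let $\Sigma$ be the set of points of $\Omega$ near which $\nabla u$ is not constant. Each $x\in\Sigma$ lies on a unique open segment $\ell_x\subset\Sigma$, with both ends on $\partial\Omega$, on which $\nabla u$, and hence $a$, is constant. Two such \emph{rulings} are equal or disjoint.

Fix a representative of $V$ which is locally absolutely continuous on almost every horizontal and vertical line. We call such a line \emph{admissible} if $\bg$ is locally absolutely continuous on its intersection with $\Omega$ and satisfies \eqref{dV} along it. An \emph{admissible path} is a polygonal path in $\Omega$ with edges on admissible lines. Along an admissible path $\gamma$ from $x$ to $x'$, \eqref{dV} integrates to
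\begin{equation}\label{linhol}
\bg(x')=\bg(x)*\Hol\big((a\circ\gamma)'\big).
\end{equation}

\subsection{Good rulings}

\begin{defn}
A point $x\in\Sigma$ of an admissible line $J$ is \emph{good} if $\ell=\ell_x$ is transversal to $J$ and the following holds. Take affine coordinates $(\xi_1,\xi_2)$ centered at $x$ in which $J=\R\times\{0\}$ and $\ell=\{0\}\times I$. For small $s$ with $(s,0)\in\Sigma$, let $\xi_1=s+m(s)\xi_2$ be the equation of the ruling through $(s,0)$. Then:
\begin{enumerate}
\item[(G1)] $m$ has a Lipschitz extension with a derivative $\mu$ at $0$, and $1+\mu\xi_2>0$ on $\overline I$;
\item[(G2)] $\frac d{ds}a_{(s,0)}=k(s)(\xi_1-s-m(s)\xi_2)$ for a.e. small $s$, where $0$ is a Lebesgue point of $k$ and $k(0)\ne0$;
\item[(G3)] at both ends of $\ell$, $\partial\Omega$ has a tangent transversal to $\ell$;
\item[(G4)] $\overline\ell\cap K=\emptyset$.
\end{enumerate}
A ruling is \emph{good} if it contains a good point.
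\end{defn}

\begin{lemma}\label{good}
On an admissible line $J$, almost every point of $\Omega$ at which $a|_J$ has a nonzero derivative is good.
\end{lemma}

\begin{proof}
Such a point lies in $\Sigma$, and its ruling is transversal to $J$. We work near it, with $J=\R\times\{0\}$ and $a(s):=a_{(s,0)}$. Since rulings do not cross, the nearby ones have equations $\xi_1=s+m(s)\xi_2$ with $m$ Lipschitz, and we extend $m$ to an interval. For $(s,0)\in\Sigma$ and small $\xi_2$, the functions $u$ and $a(s)$ agree to first order at $(s+m(s)\xi_2,\xi_2)$. Differentiating along $\Sigma\cap J$, we see that $a'(s)$ vanishes on the ruling for a.e. such $s$. As $a'=0$ outside $\Sigma$, (G2) holds at almost every point under consideration.

Up to a null set, $\{a'\ne0\}$ is a countable union of compact sets $E$ on each of which $(m,m')=(\tilde m,\tilde m')$ for some $\tilde m\in C^1(\R)$. Fix such an $E$ and let $\Phi(s,\xi_2):=(s+\tilde m(s)\xi_2,\xi_2)$. For $s\in E$, write the ruling through $(s,0)$ as $\Phi(\{s\}\times I_s)$. The map $\Phi$ is injective on the union of the sets $\{s\}\times I_s$, where $a\circ\Phi=a(s)$. Changing variables where its Jacobian is nonzero gives, as in \cite{P,H},
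\[
\int_E\int_{I_s}\frac{|a'(s)|^2}{|1+m'(s)\xi_2|}\,d\xi_2\,ds\le C\int_\Omega|\nabla a|^2<\infty .
\]
The inner integral diverges if the denominator vanishes somewhere on $\overline{I_s}$. So (G1) holds for a.e. $s\in E$.

For such $s$, $\Phi$ is a $C^1$ diffeomorphism on an open rectangle containing $\{s\}\times\overline{I_s}$, and countably many rectangles suffice. On each of them, compose the first component of $\Phi^{-1}$ with a Lipschitz parametrization of $\partial\Omega$. This locally Lipschitz function of one variable maps to a null set both its critical points and the points where the parametrization is not differentiable. Hence (G3) holds for a.e. $s\in E$.

Similarly, in each rectangle only finitely many of these rulings have an isolated point of $K$ in their closure. A ruling whose closure meets another component of $K$ carries $\nabla u=0$, by Lemma \ref{circles}(i). But the zeros of $\nabla u|_J$ at which its derivative is nonzero are countable. This proves (G4).
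\end{proof}

\subsection{Correction in a thin strip}

The next lemma shows that a strip around a good ruling can absorb any error which is $o(t)$ in $\mathfrak p$ and $o(t^2)$ in $\mathfrak k$.

\begin{lemma}\label{strip}
Let $\ell$ be the ruling through a good point of $J$. There is $C$ such that, for every $\eps>0$, one can find $\eps'>0$ and an open connected set $T\subset\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $T$ contains $\ell$ and lies within distance $\eps$ of it, and $\Omega\cap\partial T$ consists of two rulings $\ell_\pm$, which meet $J$ at points $x_\pm$ on either side of $\ell$.
\item[(ii)] If $t<\eps'$ and $\hat g\in SE(3)$ satisfies $|\log_t\hat g-\bg(x_-)^{-1}*\bg(x_+)|<\eps'$, there is an isometric immersion $Y$ of $T$ with $|\nabla^2Y|\le Ct$, equal to $\id$ near $\ell_-$ and to $\hat g\circ\id$ near $\ell_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
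We use the coordinates of the definition, and fix a compact interval $I'$, containing $\overline I$ in its interior, on which $1+\mu\xi_2>0$.

\emph{Step 1. The strip.} By (G2), for small $\eta>0$ there are points $x_\pm=(\eta\sigma_\pm,0)\in\Sigma$ with $\sigma_\pm\to\pm1$ as $\eta\to0$. By (G1), their rulings $\ell_\pm$ lie on lines which, for $\xi_2\in I'$, have the form
\begin{equation}\label{sides}
\xi_1=\eta\big(\pm(1+\mu\xi_2)+o(1)\big).
\end{equation}
By (G3), the line containing $\ell$ leaves $\overline\Omega$ at both ends of $\ell$. Hence the ends of $\ell_\pm$ converge to those of $\ell$, from opposite sides along $\partial\Omega$. Together with two short arcs of $\partial\Omega$, the rulings $\ell_\pm$ form a Jordan curve which shrinks to $\overline\ell$. The rest of $\partial\Omega$ does not cross this curve, and each of its components leaves a fixed neighborhood of $\overline\ell$. So, for small $\eta$, the interior $T$ of the curve satisfies (i), and $T\subset\R\times I'$.

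\emph{Step 2. Blow-up.} Consider the basis $\lambda_1=\xi_1$, $\lambda_2=1+\mu\xi_2$, $\lambda_3=\xi_2$ of $\mathfrak p$, and let $\Lambda_\eta=\mathrm{diag}(\eta,\eta^2,\eta^2)$ in this basis. Then
\[
\frac d{d\sigma}a_{(\eta\sigma,0)}=k(\eta\sigma)\,\Lambda_\eta\Big(\lambda_1-\sigma\lambda_2-\frac{m(\eta\sigma)-\mu\eta\sigma}\eta\lambda_3\Big).
\]
With $k_0=k(0)$, it follows from (G1), (G2) and \eqref{linhol} that
\begin{equation}\label{blow}
\Lambda_\eta^{-1}\big(\bg(x_-)^{-1}*\bg(x_+)\big)\xrightarrow{\eta\to0}\Hol(c_0),\qquad c_0(\sigma):=k_0\mathbf 1_{\{|\sigma|<1\}}(\lambda_1-\sigma\lambda_2).
\end{equation}

\emph{Step 3. Six independent variations.} For $z=(\varphi,\psi)\in C^\infty_c(-\frac12,\frac12)^2$ and $\frac12<\theta\le1$, let
\[
c_{z,\theta}(\sigma):=\mathbf 1_{\{|\sigma|<\theta\}}\,(k_0+\varphi(\sigma))\big(\lambda_1-\sigma\lambda_2-\psi(\sigma)\lambda_3\big),\qquad F_0(z):=\Hol(c_{z,1}).
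\]
The derivative of $\Hol$ at $c_0$ in a direction $\dot c$ is
\[
\Big(\int\dot c,\ \int[b,\dot c]-\frac12\Big[b(1),\int\dot c\Big]\Big),\qquad b(\sigma):=\int_{-1}^\sigma c_0=k_0\Big(\sigma\lambda_1-\frac{\sigma^2}2\lambda_2\Big)+\text{const}.
\]
Here $\dot c=\varphi(\lambda_1-\sigma\lambda_2)-k_0\psi\lambda_3$. The coordinates of $\int\dot c$ are nonzero multiples of $\int\varphi$, $\int\sigma\varphi$ and $\int\psi$. Up to a linear function of $\int\dot c$, the second component is
\[
-\frac{k_0}2[\lambda_1,\lambda_2]\int\sigma^2\varphi-k_0^2[\lambda_1,\lambda_3]\int\sigma\psi+\frac{k_0^2}2[\lambda_2,\lambda_3]\int\sigma^2\psi .
\]
These six moments are independent, so $DF_0(0)$ is onto. We restrict $z$ to a small closed ball $\mathcal B$, centered at $0$ in a six-dimensional subspace, on which $F_0$ is a diffeomorphism. We also require that $1+\mu\xi_2+\psi'(\sigma)\xi_2\ge c>0$ for $\xi_2\in I'$ and $z\in\mathcal B$. Let $2\rho:=\dist(F_0(0),F_0(\partial\mathcal B))$. By degree theory, the image of any continuous $F$ with $|F-F_0|<\rho$ on $\mathcal B$ contains $B(F_0(0),\rho)$.

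Fix $\theta<1$ such that $|\Hol(c_{z,\theta})-F_0(z)|<\rho/2$ on $\mathcal B$. Then fix $\eta$ so small that (i) holds, that the error in \eqref{blow} is less than $\rho/2$, and that the lines \eqref{sides} avoid the set $\{|\xi_1|\le\eta\theta(1+\mu\xi_2),\ \xi_2\in I'\}$. Let $g_z$ solve
\[
g_z'=t\,g_z\,\Lambda_\eta c_{z,\theta},\qquad g_z(-\infty)=\Id .
\]
By \eqref{hol}, the map $F(z):=\Lambda_\eta^{-1}\log_tg_z(+\infty)$ is within $\rho$ of $F_0$ for small $t$. If $\eps'$ is small enough, every $\hat g$ as in (ii) is therefore equal to $g_z(+\infty)$ for some $z\in\mathcal B$.

\emph{Step 4. The surface.} For this $z$, the equation $\xi_1=\eta\big(\sigma(1+\mu\xi_2)+\psi(\sigma)\xi_2\big)$ defines a smooth function $\sigma(x)$ on $\R\times I'$, with $|\nabla\sigma|\le C/\eta$ where $|\sigma|\le1$. Set $Y(x):=g_z(\sigma(x))(x,0)$. The affine function $\Lambda_\eta c_{z,\theta}(\sigma(x))$ vanishes at $x$. Hence $\nabla Y=\widehat R(\sigma(x))$, where $R$ is the rotational part of $g_z$, and $Y$ is an isometric immersion. Since $|R'|\le Ct\eta$, we have $|\nabla^2Y|\le Ct$ with $C$ independent of $\eta$. Finally, $\sigma<-\theta$ near $\ell_-$ and $\sigma>\theta$ near $\ell_+$, which gives the boundary values.
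\end{proof}

\subsection{Integration on the cut domain}

Since $\Omega$ is Lipschitz, there is $C_0$ such that, for $x\in K$ and small $\delta$, the set $\Omega\cap B(x,\delta)$ lies in a connected open subset $N_{x,\delta}$ of $\Omega\cap B(x,C_0\delta)$.

Consider the finite families $\ell_1,\dots,\ell_n$ of distinct good rulings such that every component of $\Omega\setminus\bigcup\ell_i$ has a point of $K$ in its closure. The empty family is one of them. By (G4) and the property just recalled, each component of $K$ meets the closure of exactly one component of $\Omega\setminus\bigcup\ell_i$. So this open set has at most as many components as $K$, each of Euler characteristic at most $1$. Every cut raises the Euler characteristic by $1$, and hence $n$ is bounded.

Fix a family with $n$ maximal, and a component $D$ of $\Omega\setminus\bigcup\ell_i$. By maximality:
\begin{equation}\label{tree}
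\begin{gathered}
\text{every good ruling $\ell\subset D$ divides $D$ into two components,}\\
\text{one of which has no point of $K$ in its closure.}
\end{gathered}
\end{equation}
For small $\delta$, let $N\subset D$ be the union of the sets $N_{x,\delta}$ with $x\in K\cap\overline D$. Let $\chi_\delta$ be the indicator function of the union of the rulings that miss $K_{C_0\delta}$; this union is relatively closed in $\Omega$. For an admissible path $\gamma:[0,1]\to D$, put $P_\gamma:=g(1)$, where
\[
g'=t\,(\chi_\delta\circ\gamma)\,g\,(a\circ\gamma)',\qquad g(0)=\Id .
\]
Call two points of $D$ \emph{related} if they coincide, lie on the same ruling, or both belong to $N$. The next lemma is a version of the fact that the iterated integrals of a tree-like path vanish \cite{HL}.

\begin{lemma}\label{trivial}
If $\gamma(0)$ and $\gamma(1)$ are related, then $P_\gamma=\Id$.
\end{lemma}

\begin{proof}
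We have $g=\sum_jt^jf_j$, where $f_0=\Id$ and $f_{j+1}(\tau)=\int_0^\tau(\chi_\delta\circ\gamma)f_j\,(a\circ\gamma)'$. It suffices to show, by induction on $j$, that $f_j(\tau_1)=f_j(\tau_2)$ whenever $\gamma(\tau_1)$ and $\gamma(\tau_2)$ are related. Assume this for $j$, and let $q$ be a coordinate of $a$. The one-dimensional area formula gives
\[
\int_{\tau_1}^{\tau_2}(\chi_\delta\circ\gamma)f_j\,(q\circ\gamma)'=\int_\R\ \sum_{\substack{\tau_1<\tau<\tau_2\\ q(\gamma(\tau))=r}}\chi_\delta(\gamma(\tau))\,f_j(\tau)\,\mathrm{sign}(q\circ\gamma)'(\tau)\ dr .
\]
An absolutely continuous function maps null sets, and its critical set, to null sets. By Lemma \ref{good}, for a.e. $r$ the level set $\{q\circ\gamma=r\}$ is thus finite, avoids $\tau_1$, $\tau_2$ and the vertices, and consists of times at which $(q\circ\gamma)'\ne0$ and $\gamma$ crosses a good ruling transversally.

Group the terms of the sum according to this ruling $\ell$. In each group $\chi_\delta f_j$ is constant, by the induction hypothesis. We claim that $q$ increases towards the same side of $\ell$ at all the crossings. Indeed, near one crossing there are points of $\Sigma$ with $q>r$, on one side of $\ell$ and arbitrarily close to it. Their rulings do not cross $\ell$, so they converge to it locally. They therefore meet $\gamma$, on that same side, arbitrarily close to any other crossing. This proves the claim.

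The signs in a group thus record the direction in which $\gamma$ crosses $\ell$. If $\chi_\delta=1$ on $\ell$, then $\gamma(\tau_1)$ and $\gamma(\tau_2)$ lie in the same component of $D\setminus\ell$. This is clear if they coincide or lie on one ruling. If they belong to $N$, it follows from \eqref{tree}, because each $N_{x,\delta}$ is connected, misses $\ell$, and has $x\in K$ in its closure. Since $\ell$ divides $D$, the signs add up to zero. Hence $f_{j+1}(\tau_1)=f_{j+1}(\tau_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{match}}

We take $\delta=\delta(t)$ in the construction above.

\emph{Step 1. An isometry on each $D$.} Fix $x_D\in D$ on an admissible line. For $x\in D$ on an admissible line, let
\[
g_t(x):=\exp_t(\bg(x_D))\,P_\gamma,
\]
where $\gamma$ is an admissible path in $D$ from $x_D$ to $x$. By Lemma \ref{trivial}, $g_t$ is well defined, and it is constant on each ruling and on $N$. It is locally absolutely continuous on admissible lines, with $\partial_jg_t=t\chi_\delta\,g_t\,\partial_ja\in L^2(D)$.

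Put $Y_t(x):=g_t(x)(x,0)$, and let $R_t$ be the rotational part of $g_t$. By \eqref{dV}, $\partial_ja$ vanishes at $x$ and has gradient $\nabla\partial_ju(x)$. Hence
\[
\nabla Y_t=\widehat R_t,\qquad\nabla^2Y_t=t\chi_\delta\,R_te_3\otimes\nabla^2u .
\]
So $Y_t$ is an isometric immersion of $D$ with $\II_t=t\chi_\delta\nabla^2u$.

By Lemma \ref{good} and (G4), $\chi_\delta\nabla^2u\to\nabla^2u$ in $L^2(\Omega)$, and $(\chi_\delta\circ\gamma)(a\circ\gamma)'\to(a\circ\gamma)'$ in $L^1$ for each admissible path $\gamma$. Then \eqref{bch}, \eqref{hol} and \eqref{linhol} give
\begin{equation}\label{frames}
\log_tg_t(x)\to\bg(x)\quad\text{for every $x\in D$ on an admissible line.}
\end{equation}
By \eqref{act}, $(u_t,w_t)\to(u,w)$ a.e. in $D$. Near a point of $K\cap\overline D$ the set $D$ coincides with $\Omega$, so Lemma \ref{conv} applies there.

\emph{Step 2. Fixing $K$.} Call a family of rigid motions \emph{negligible} if its image under $\log_t$ tends to $0$. By \eqref{bch}, multiplying $g_t$ on the left by such a family preserves all the conclusions of Step 1. Let $g_t^0$ be the value of $g_t$ on $N$. By Lemma \ref{conv},
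\begin{equation}\label{almost}
g_t^0(x,0)=(x+o(t^2),o(t))\qquad\text{for }x\in K\cap\overline D .
\end{equation}
After a negligible translation, $g_t^0$ fixes a point $p\in K\cap\overline D$. Suppose that this set contains a second point $p'$. By \eqref{almost}, the smallest rotation about $p$ which brings the image of $p'$ back to $p'$ has a rotation vector with horizontal part $o(t)$ and vertical part $o(t^2)$. It is thus negligible. After applying it, $g_t^0$ is a rotation about the line $pp'$, by some angle $\vartheta_t$.

If $K\cap\overline D$ has a point off this line, then $\vartheta_t=o(t)$ by \eqref{almost}. If it contains a segment of the line, then again $\vartheta_t=o(t)$, because the trace of $\nabla(Y_t-\id)/t$ on that segment converges to that of $e_3\otimes\nabla u$, which is zero. In both cases a last negligible rotation makes $g_t^0=\Id$. We may therefore assume that $g_t^0$ fixes $K\cap\overline D$, and is the identity unless this set is finite.

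\emph{Step 3. Closing the cuts.} For small $\eps$, let $T_i$ be the strip around $\ell_i$ given by Lemma \ref{strip}. These strips stay away from $K$, and they are disjoint because rulings do not cross. Each of the two sides $\ell_\pm$ of $T_i$ lies in some component $D$, and $g_t$ takes the constant value $g_t(x_\pm)$ on it. By \eqref{frames} and \eqref{bch},
\[
\log_t\big(g_t(x_-)^{-1}g_t(x_+)\big)\to\bg(x_-)^{-1}*\bg(x_+).
\]
For small $t$, we apply Lemma \ref{strip}(ii) with $\hat g=g_t(x_-)^{-1}g_t(x_+)$ and replace $Y_t$ on $T_i$ by $g_t(x_-)\circ Y$. Values and gradients match on $\ell_\pm$. We thus obtain an isometric immersion $Y_t\in H^2(\Omega;\R^3)$, which has the required form near $K$ by Step 2. With $T=\bigcup T_i$, we have $(u_t,w_t)\to(u,w)$ a.e. outside $T$, and
\[
\limsup_{t\to0}\|\II_t/t-\nabla^2u\|\le C|T|^{1/2}+\|\nabla^2u\|_{L^2(T)} .
\]
The right-hand side tends to $0$ with $\eps$. We let $\eps=\eps(t)\to0$ slowly enough, and apply Lemma \ref{conv} on $\Omega$. \qed

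\section{The optimal support problem}

\begin{proof}[Proof of Theorem \ref{support}]
Each $K\in\mathcal K$ has positive capacity. Testing with the identity shows that $\mathcal C_h(K)\ge0$. By \eqref{coer}, $\mathcal C_h(K)$ is bounded and almost maximizers have energy $O(h^\beta)$. Theorem \ref{lower} then gives
\begin{equation}\label{limsupC}
\limsup_{h\to0}\mathcal C_h(K)\le\mathcal C(K).
\end{equation}
Now let $K^h\to K$ in $\mathcal K$, and let $r_h$ be the sum of $h$ and the Hausdorff distance between $K^h$ and $K$. Then $\A^h_K(r_h)\subset\A^h_{K^h}$. So the recovery sequences in the last assertion of Theorem \ref{upper} are admissible for $K^h$, and $\liminf\mathcal C_h(K^h)\ge\mathcal C(K)$. By Go\l\k{a}b's theorem, $\liminf\mathcal H^1(K^h)\ge\mathcal H^1(K)$.

Together with \eqref{limsupC}, this shows that $\mathcal C_h+\mathcal H^1$ $\Gamma$-converges to $\mathcal C+\mathcal H^1$ on the compact metric space $\mathcal K$. Both assertions follow.
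\end{proof}

\appendix
\section{Traces on continua and on convex hulls}

\begin{lemma}\label{circles}
Let $Z\in H^2_{0,K}$.
\begin{enumerate}
\item[(i)] Assume that $Z\in C^1(\Omega)$ and that $\nabla Z$ equals a constant $c$ on a segment $\ell\subset\Omega$ whose closure meets a continuum contained in $K$. Then $c=0$.
\item[(ii)] If $K$ is a finite union of continua, then $r^{-2}\|Z\|_{L^2(K_r)}+r^{-1}\|\nabla Z\|_{L^2(K_r)}+\|\nabla^2Z\|_{L^2(K_r)}\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $Z$ to $H^2(\R^2)$, and let $x$ belong to a continuum in $K$. Sets of zero capacity have zero length. So, for a.e. small $\rho$, the precise representative of $\nabla Z$ is absolutely continuous on $\partial B(x,\rho)$, and $Z$ and $\nabla Z$ vanish at some point of this circle.

For (i), take $x\in\overline\ell$. Then $\int_{\partial B(x,\rho)}|\nabla^2Z|^2\ge|c|^2/(2\pi\rho)$, which is integrable near $\rho=0$ only if $c=0$. For (ii), the Poincar\'e inequality on circles gives
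\[
r^{-2}\|Z\|_{L^2(B(x,2r))}+r^{-1}\|\nabla Z\|_{L^2(B(x,2r))}\le C\|\nabla^2Z\|_{L^2(B(x,2r))}.
\]
We square, sum over a maximal $r$-separated subset of $K$, and use that $\nabla^2Z=0$ a.e. on $K$.
\end{proof}

\begin{lemma}\label{hull}
Let $2\le\beta<4$, let $O\subset\Omega$ be open and convex, and let $F\subset K\cap\overline O$ be closed with $\Capa F>0$. Then $X^\beta_K=X^\beta_{K\cup\conv F}$.
\end{lemma}

\begin{proof}
Let $(u,w)\in X^\beta_K$, and put $Z=u$ if $\beta>2$ and $Z=(w,u)$ if $\beta=2$. For every unit vector $e\in\R^2$,
\begin{equation}\label{taut}
2\,\partial_e(w\cdot e)=-|\partial_eZ|^2,\qquad|\nabla^2(w\cdot e)|\le|\partial_eZ|\,|\nabla^2Z| .
\end{equation}
For $\beta>2$ this follows from \eqref{lin} and \eqref{d2w}. For $\beta=2$ it follows from $|e+\partial_eZ|=1$, $\nabla^2Z=\nu\otimes\II$ and $\nu\cdot e=-\nu\cdot\partial_eZ$.

Let $S\subset\overline O$ be a segment at whose ends $u$ and $w$ vanish. By \eqref{taut}, along almost every segment $[p,p']\subset O$ of direction $e$, the function $w\cdot e$ is monotone and $|Z-Z(p)|^2\le2|p'-p|\,|w(p')-w(p)|$. By continuity the same holds on $S$. Choose coordinates such that $S$ lies on the $x_1$-axis and $O$ contains an open triangle above it with base $S$. Then $Z=0$ and $w_1=0$ on $S$.

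For a smooth $\zeta(x_1)$ supported in the relative interior of $S$, and small $x_2>0$, set
\[
j(x_2):=\int\zeta^2|\partial_1Z|^2\,dx_1=2\int(\zeta^2)'\,w_1\,dx_1 .
\]
By \eqref{taut}, $|j''|\le n\sqrt j$ for some $n\in L^2$. Since $\partial_1Z$ is in $H^1$ and has zero trace on $S$, we have $j(x_2)=o(x_2)$, so that $j(0)=j'(0)=0$. Integrating twice gives $\max_{[0,r]}j\le Cr^{3/2}(\max_{[0,r]}j)^{1/2}$, that is, $j(x_2)\le Cx_2^3$.

Thus $\zeta\,\partial_1Z(\cdot,x_2)/x_2\to0$ in $L^2$ as $x_2\to0$, while $Z(\cdot,x_2)/x_2$ converges to the trace of $\partial_2Z$. Hence $\nabla Z$ has constant trace on $S$. If $\beta>2$, the identity $j'(0)=0$ for all $\zeta$ shows that $\partial_2w_1$ has constant trace on $S$. So does $\partial_1w_2=-\partial_2w_1-\partial_1u\,\partial_2u$, and therefore $w_2=0$ on $S$. In all cases $u$ and $w$ vanish on $S$.

Applying this twice, we find that $u$ and $w$ vanish on $\conv F$. If $\conv F$ has interior points, it has positive density at each of its points, and so $\nabla Z=0$ q.e. on it. Otherwise it is a segment, on which $\nabla Z$ is q.e. equal to a constant. This constant is zero because $\Capa F>0$. The reverse inclusion of the two classes is obvious.
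\end{proof}

\end{document}
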